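\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\BigOT}{\tilde{\mathcal{O}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\repair}{\textsc{Repair}}

\title{A Boosting Approach to Wasserstein Matching\\ with Applications in Parallel and Geometric Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed $p\ge1$, we compute a $(1+\eps)$-approximate $p$-Wasserstein matching in almost-linear work and subpolynomial depth. On the shortest-path metric of an undirected graph with $n$ vertices and $m$ edges, the algorithm uses $m^{1+o(1)}$ work and $n^{o(1)}$ depth whenever $\eps\ge 1/\mathrm{poly}\log n$. For point sets in a fixed dimension the work is $n^{1+o(1)}$. This includes the root-mean-square matching problem, $p=2$. To our knowledge, such bounds were previously known only for $p=1$, even in the plane.

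The main ingredient is a boosting method that works in any metric. It turns a crude primal-dual approximation of the $p$-Wasserstein distance into a $(1+\eps)$-approximation. The method also gives a semi-streaming algorithm with $(\log n/\eps)^{\BigO(p)}$ passes. A restriction on $p$ is needed, short of a comparable algorithm for exact bipartite matching.
\end{abstract}

\section{Introduction}
Let $G(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and non-negative edge lengths, and let $\dist$ be its shortest-path distance. Let $\mu$ and $\nu$ be non-negative masses on $V$ with the same total $M$. A \emph{plan} from $\mu$ to $\nu$ is a non-negative matrix $\gamma$ with row sums $\mu$ and column sums $\nu$. For $p\ge1$, its \emph{cost} and its \emph{weight} are
\[
\cost(\gamma)=\sum_{a,b}\gamma(a,b)\dist(a,b)^p,\qquad \wt(\gamma)=\cost(\gamma)^{1/p}.
\]
The smallest weight of a plan is the \emph{$p$-Wasserstein distance} $W_p$. If $\mu$ and $\nu$ put unit masses on two sets $A$ and $B$, an integral plan is a perfect matching between them. The limit $p=\infty$ is the bottleneck matching problem. In this paper we show that, for fixed finite $p$, a nearly optimal plan can be found by an almost optimal parallel algorithm.

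\subparagraph*{Matching with arbitrary costs:}
Chen et al.~\cite{ckl} compute minimum-cost flows, and hence optimal plans for explicitly given costs, in almost-linear time. A near-linear bound was announced recently~\cite{nearlinear}. These algorithms are sequential. In parallel, polynomially bounded costs can be handled in polylogarithmic depth with large polynomial work~\cite{mvv}, or in $\BigOT(\sqrt n)$ depth with $\BigOT(m+n^{3/2})$ work~\cite{bgjv}.\footnote{The notation $\BigOT$ hides polylogarithmic factors. Hidden constants may depend on $p$.} With arbitrary costs, relative error does not remove the main difficulty, since any finite approximation factor detects a perfect matching among the edges of cost zero.

Parallel transport algorithms therefore usually settle for additive error. Examples are Sinkhorn's method~\cite{cuturi} and the algorithms of~\cite{jst,lrz}. Their error is proportional to the \emph{largest} cost, which may exceed the average cost of an optimal plan by a polynomial factor.

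\subparagraph*{Matching with metric costs:}
For $p=1$ the problem is an uncapacitated flow problem, called transshipment. Sherman~\cite{sherman} and Becker et al.~\cite{bfkl} showed that a crude solver for transshipment can be boosted to a $(1+\eps)$-approximation; see also Zuzic~\cite{zuzic}. This led to near-linear work and polylogarithmic depth~\cite{asz,li,rghzl}, and to few streaming passes~\cite{bfkl}.

For $p>1$ the costs violate the triangle inequality, and that reduction fails. Lahn and Raghvendra~\cite{lr19} observed that all geometric approximation schemes then known for $p>1$ needed $\Omega(n^{3/2})$ time. For constant $\eps$ they obtained $\BigOT(n^{4/3})$ time in the plane for $p=\infty$, and later $\BigOT(n^{5/4})$ time for $p=2$~\cite{lr21}. Almost-linear sequential bounds now follow by running~\cite{ckl} on a compressed representation of the geometric graph; see, for instance,~\cite{ccck}. This route solves an exact directed flow problem, so it does not give small depth.

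\subparagraph*{Our results:}
We show that no directed flow computation is needed for any fixed finite $p$.

\begin{theorem}\label{thm:main}
Fix $p\ge1$. Suppose that $\mu$ and $\nu$ are integral, $M\le n^{\BigO(1)}$, and $1/\mathrm{poly}\log n\le\eps\le1$. With high probability, an integral plan of weight at most $(1+\eps)W_p$ can be computed in $m^{1+o(1)}$ work and $n^{o(1)}$ depth.
\end{theorem}

In Section~\ref{sec:applications} we derive the following bounds for a $(1+\eps)$-approximate matching between two sets of $n$ points.
\begin{itemize}
\item In $\reals^d$ with $d$ fixed, the work is $n^{1+o(1)}$ and the depth is $n^{o(1)}$, regardless of the spread.
\item In any metric given by a table of distances, the work is $n^{2+o(1)}$ and the depth is $n^{o(1)}$. This covers squared Euclidean costs in high dimension.
\item If polynomially bounded distances arrive in a stream, $(\log n/\eps)^{\BigO(p)}$ passes and $\BigOT(n)$ space suffice.
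\end{itemize}
We do not reach polylogarithmic depth, and we do not treat $p=\infty$. Proposition~\ref{prop:barrier} shows that extending Theorem~\ref{thm:main} to $p=\infty$, or just to $p\ge\log_2 n$, would give the same bounds for exact bipartite perfect matching.

\subparagraph*{Our approach:}
We maintain dual weights. They determine a cheap fractional plan that sends $\mu$ to some mass $\nu'$, which need not equal $\nu$. We then estimate the distance from $\nu'$ to $\nu$ very crudely. If it is tiny, we append the crude plan and stop. The error is small because the weight, unlike the cost, obeys the triangle inequality. Otherwise we receive a dual solution proving that $\nu'$ and $\nu$ are far apart.

The central observation is that this crude dual solution is a direction of large progress for the original problem. It need not be Lipschitz, but a one-sided bound is enough. With an $\alpha$-approximate estimate, the number of phases is quadratic in $\alpha/\eps^p$, up to an $n^{o(1)}$ factor.

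For the crude estimate we use an \emph{undirected} capacitated network, in which mass at a point can relay flow in any direction. We solve it with the parallel flow algorithm of Haeupler et al.~\cite{hjlsw}. That algorithm, in the form we use, routes only most of a demand and returns no dual. We supply both missing guarantees by a reduction.

\section{Preliminaries}\label{sec:prelim}
We use a randomized PRAM with unit-cost real arithmetic, rounding and exponentiation. Plans are stored as lists of their non-zero entries. We assume that $n$ is sufficiently large.

Two lists of masses with equal totals can be \emph{coupled} by laying both out on an interval and intersecting the two subdivisions. This takes near-linear work and polylogarithmic depth, and the number of pieces is at most the combined length of the lists.

\begin{lemma}\label{lem:glue}
A plan $\gamma_1$ from $\rho_0$ to $\rho_1$ and a plan $\gamma_2$ from $\rho_1$ to $\rho_2$ can be \emph{glued} into a plan from $\rho_0$ to $\rho_2$ of weight at most $\wt(\gamma_1)+\wt(\gamma_2)$. The new plan has no more entries than the two plans together. Gluing takes near-linear work and polylogarithmic depth.
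\end{lemma}
\begin{proof}
At each vertex, couple the entries of $\gamma_1$ that arrive with the entries of $\gamma_2$ that leave. The weight bound follows from the triangle inequality and Minkowski's inequality.
\end{proof}

The next lemma is standard bit-by-bit flow rounding~\cite{cohenround}.

\begin{lemma}\label{lem:round}
Suppose that $\mu,\nu$ are integral, and that $M$, $1/\eps$ and all distances are at most $n^{\BigO(1)}$. Any plan can be made integral in near-linear work and polylogarithmic depth, while its weight grows by at most $\eps$.
\end{lemma}
\begin{proof}
Round the entries down to multiples of $2^{-k}$ and couple the leftover masses. For a suitable $k=\BigO(\log n)$, this adds at most $\eps^p$ to the cost. The entries that are odd multiples of $2^{-k}$ form a bipartite graph with even degrees. Split it into closed trails. Along each trail, alternately add and subtract $2^{-k}$, choosing the cheaper of the two ways. This preserves the marginals, does not increase the cost, and clears one bit. Repeat $k$ times.
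\end{proof}

We use four known tools. Each applies to a connected undirected graph with $m$ edges whose lengths, and capacities if present, are positive and have polynomially bounded ratios. Each succeeds with high probability and needs at most $m^{1+o(1)}$ work and $n^{o(1)}$ depth. Real inputs are first rounded to $\BigO(\log n)$ bits, which the error bounds absorb.

\begin{enumerate}
\item[(T1)] \emph{Hopsets}~\cite{cohenhop,en}. For $\eps\ge1/\mathrm{poly}\log n$, one can add $n^{1+o(1)}$ edges without decreasing any distance, so that every pair $u,v$ is joined by a path with at most $\beta=n^{o(1)}$ edges and length at most $(1+\eps)\dist(u,v)$.
\item[(T2)] \emph{Neighborhood covers}~\cite{regh}. For any $s>0$, one can find clusters of diameter at most $s\cdot\mathrm{poly}\log n$ such that every ball of radius $s$ lies in a cluster and every vertex lies in $\mathrm{poly}\log n$ clusters.
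\item[(T3)] \emph{Transshipment potentials}~\cite{rghzl}. Given a demand $q$ whose entries sum to zero, one can find a potential $\pi$ that changes along each edge by at most its length, and for which $\langle q,\pi\rangle$ is at least half the minimum length of a flow routing $q$. The length of a flow $f$ is $\sum_e \mathrm{length}(e)|f_e|$.
\item[(T4)] \emph{Approximate minimum-cost flow}~\cite{hjlsw}. Given a source, a sink, a target $F$ and $\zeta\ge1/\mathrm{poly}\log n$, one can find a flow of value at most $F$ that respects the capacities. If some such flow has value $F$ and length $L$, the returned flow has value at least $(1-\zeta)F$ and length at most $(1+\zeta)L$. (The target is imposed by an extra edge of capacity $F$ at the source.)
\end{enumerate}

\section{Our algorithm}\label{sec:algorithm}
Let $A$ and $B$ be the supports of $\mu$ and $\nu$. It suffices to obtain a factor of $1+\BigO(\eps)$. The algorithm has a preprocessing step followed by a sequence of phases.

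\subparagraph*{Preprocessing step:}
Using binary search and parallel connectivity, find the least $\delta\ge0$ such that $\mu$ and $\nu$ have equal totals on every component formed by the edges of length at most $\delta$. If $\delta=0$, couple the masses within the components and stop. Otherwise every plan moves at least one unit of mass a distance of at least $\delta$, so $\delta\le W_p\le Mn\delta$.

Cap the lengths at $8Mn\delta$ and round them up to positive multiples of $\eps\delta/(nM)$. This increases $W_p$ by at most $\eps\delta$. An integral plan within a factor of $2$ of the new optimum uses no capped edge, so its original weight is at most its new weight. After scaling, we may therefore assume that the lengths are positive integers, that all distances are at most $\Delta=n^{\BigO(1)}$, and that $W_p\ge1$.

Add the hopset of (T1). The \emph{radii} are the numbers $(\eps/M)(1+\eps)^i$, for $i\ge0$, up to the first one that is at least $2\Delta$. For a radius $s$, round each edge length up to a whole number of \emph{units} of size $\eps s/\beta$. A \emph{route} of radius $s$ is a walk, possibly empty, from a vertex of $A$ to a vertex of $B$ that uses at most $J=\beta+\lceil\beta/\eps\rceil$ units. The \emph{price} of such a route $R$ is $c(R)=s^p$. We write $a_R$ and $b_R$ for its ends.

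An \emph{assignment} $z$ puts a non-negative mass on every route. Its price is $\sum_R z(R)c(R)$. Routes and assignments are never listed explicitly.

\begin{lemma}\label{lem:routes}
The ends of a route of radius $s$ are at distance at most $(1+2\eps)s$. There is an assignment with marginals $\mu$ and $\nu$ whose price is at most $Q^*=\bigl((1+\eps)^3W_p\bigr)^p$.
\end{lemma}
\begin{proof}
A route has length at most $J\eps s/\beta\le(1+2\eps)s$. Conversely, suppose $s\ge(1+\eps)\dist(a,b)$. The path given by (T1) then uses at most $\beta/\eps+\beta$ units, so it is a route. The least such radius is at most $(1+\eps)^2\dist(a,b)+\eps/M$. Send an optimal plan along these routes. By Minkowski's inequality, the $p$th root of the price is at most $(1+\eps)^2W_p+\eps\le(1+\eps)^3W_p$.
\end{proof}

The phases call the following crude procedure, which we construct in Section~\ref{sec:repair}.

\begin{lemma}[\repair]\label{lem:repair}
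There is a factor $\alpha=n^{o(1)}$, $\alpha\ge1$, with the following property. Given masses $\nu'$ on $B$ with total $M$, and a number $1/n\le X\le n^{\BigO(1)}$, one of the following can be computed in $m^{1+o(1)}$ work and $n^{o(1)}$ depth:
\begin{enumerate}
\item[(a)] a plan from $\nu'$ to $\nu$ of cost at most $\alpha X$; or
\item[(b)] functions $\varphi,g$ on $B$, bounded in absolute value by $n^{\BigO(1)}$, such that
\begin{align}
\varphi(b)-g(b')&\le\bigl(\dist(b,b')/6\bigr)^p\qquad\text{for all }b,b'\in B,\label{eq:dualfeas}\\
\langle\nu',\varphi\rangle-\langle\nu,g\rangle&\ge X.\label{eq:dualval}
\end{align}
\end{enumerate}
\end{lemma}

We try all \emph{budgets} $Q=(1+\eps)^{ip}$ between $1$ and $(16M\Delta)^p$ in parallel. One of them lies in $[Q^*,(1+\eps)^pQ^*]$. Fix a budget $Q$ and put
\[
\eta=\frac{\eps^p}{12\alpha},\qquad X=12\eta Q.
\]
The algorithm keeps dual weights $\theta(a)$ for $a\in A$ and $\psi(b)$ for $b\in B$, together with a number $\Lambda\ge0$. These define
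\[
x(R)=\exp\Bigl(\frac{\theta(a_R)-\psi(b_R)}{c(R)}-\Lambda\Bigr),\qquad
\sigma(a)=\sum_{R:\,a_R=a}x(R).
\]
Initially $\theta=\psi=0$ and $\Lambda=\Lambda_0=\ln(MNc_{\max})$. Here $c_{\max}$ is the largest price and $N$ is an upper bound on the number of routes. A route has at most $J$ edges, so we can take $\Lambda_0=\BigO(J\log n)=n^{o(1)}$. Each phase has two stages.

\subparagraph*{First stage:}
The quantity $\sigma(a)$ is an increasing function of $\theta(a)$. For each $a$, move $\theta(a)$ towards the value at which $\sigma(a)=1$, without passing it, until $|\sigma(a)-1|\le\eta$. Then form the assignment
\[
z(R)=\mu(a_R)\,x(R)/\sigma(a_R).
\]
Its first marginal is exactly $\mu$. Compute its second marginal $\nu'$ and its price $P$.

\subparagraph*{Second stage:}
If $P>(1+\eps)Q$, increase $\Lambda$ by $\eta$ and end the phase. Otherwise call \repair\ with $\nu'$ and $X$.
\begin{itemize}
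\item If it returns a plan, convert $z$ into a plan from $\mu$ to $\nu'$ by Lemma~\ref{lem:dp} below. Glue the two plans, round the result by Lemma~\ref{lem:round}, and return it.
\item If it returns $\varphi$ and $g$, compute
\[
r(a)=\min_{R:\,a_R=a}\bigl(g(b_R)+c(R)\bigr).
\]
Set $\theta\leftarrow\theta+\eta r$ and $\psi\leftarrow\psi+\eta g$.
\end{itemize}
A budget is abandoned after $T=\lfloor(\Lambda_0+1)/(6\eta^2)\rfloor+1$ phases. The output is the plan returned for the smallest budget that succeeds.

We measure progress by the potential
\[
\Phi=\langle\mu,\theta\rangle-\langle\nu,\psi\rangle-\Lambda Q-\Psi,
\qquad\text{where}\quad \Psi=\sum_R\mu(a_R)\,c(R)\,x(R).
\]
In Section~\ref{sec:invariants} we prove two invariants.
\begin{enumerate}
\item[(I1)] If $Q\ge Q^*$, then $\Phi\le0$ at all times.
\item[(I2)] A phase that does not return a plan increases $\Phi$ by at least $6\eta^2Q$.
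\end{enumerate}

\subparagraph*{Comparison with Sinkhorn's method:}
The first stage resembles Sinkhorn's row normalization, except that the temperature of each route is proportional to its own price. Regularizers of this kind appear in multi-scale online learning~\cite{bdhn}; here they make the error relative. The second stage replaces the local column normalization by a global correction. For $p=1$, boosting~\cite{sherman,bfkl,zuzic} makes such a correction with a Lipschitz potential. Our function $g$ can have very large jumps between nearby points, and Lemma~\ref{lem:step} is what allows them.

\subparagraph*{Correctness:}
Initially $\Psi\le1\le Q$, so $\Phi\ge-(\Lambda_0+1)Q$. By (I1) and (I2), every budget $Q\ge Q^*$ returns a plan within $T$ phases. Whenever a plan is returned, $P\le(1+\eps)Q$, and the repair costs at most $\alpha X=\eps^pQ$. By Lemmas~\ref{lem:glue}, \ref{lem:round} and~\ref{lem:dp}, the returned weight is at most
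\[
(1+2\eps)\bigl((1+\eps)Q\bigr)^{1/p}+\eps Q^{1/p}+\eps .
\]
The smallest successful budget has $Q^{1/p}\le(1+\eps)^4W_p$. Its plan therefore has weight $(1+\BigO(\eps))W_p$.

\subparagraph*{Efficiency:}
It remains to carry out a phase without listing the routes.

\begin{lemma}\label{lem:dp}
The first stage, and the computation of $r$, take $m^{1+o(1)}$ work and $n^{o(1)}$ depth. Within the same bounds, $z$ can be converted into a plan from $\mu$ to $\nu'$ with $m^{1+o(1)}$ entries and weight at most $(1+2\eps)P^{1/p}$.
\end{lemma}
\begin{proof}
Fix a radius $s$, and let $k(e)\ge1$ be the number of units of edge $e$. For $i=0,\ldots,J$ in turn, compute for all vertices $v$
\[
Z(v,i)=\mathbf 1[v\in B]\,e^{-\psi(v)/s^p}+\sum_{e=(v,v'):\,k(e)\le i}Z(v',i-k(e)).
\]
The routes of radius $s$ contribute $e^{\theta(a)/s^p-\Lambda}Z(a,J)$ to $\sigma(a)$. The same recurrence with minima in place of sums gives $r$.

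Throughout the $T$ phases, $|\psi|$, $|r|$, $\Lambda$, the prices and their inverses are polynomially bounded. Hence so are the root of $\sigma(a)=1$, the value $|\theta(a)|$, and the derivative of $\ln\sigma(a)$. Thus $\BigO(\log n)$ bisection steps suffice for the first stage. We keep the endpoint that lies on the same side of the root as the old value.

Given its start $a$ and its radius, a route drawn from $z$ is a Markov chain that begins in state $(a,J)$. In state $(v,i)$, it stops or follows an edge with probabilities proportional to the terms of the recurrence. Pushing mass through the states in decreasing order of $i$ gives $\nu'$. The total mass at each radius gives $P$.

To obtain a plan, push pieces of mass labeled by their starting vertices. At each state, couple the arriving pieces with the amounts that must stop or leave along each edge. A state adds no more pieces than it has choices, so there are $m^{1+o(1)}$ pieces in all. Every piece follows a route of radius $s$, and Lemma~\ref{lem:routes} gives the weight bound.

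There are $n^{o(1)}$ radii and $n^{o(1)}$ values of $i$. Each pair needs $m^{1+o(1)}$ work and polylogarithmic depth.
\end{proof}

There are polylogarithmically many budgets, and $T=n^{o(1)}$. Theorem~\ref{thm:main} thus follows from the invariants and Lemma~\ref{lem:repair}.

\section{Proof of invariants}\label{sec:invariants}

\subparagraph*{Proof of (I1):}
Since $t\le e^t$, every route $R$ satisfies
\[
\theta(a_R)-\psi(b_R)-\Lambda c(R)\le c(R)x(R)\le\sum_{R':\,a_{R'}=a_R}c(R')x(R').
\]
Multiply by the mass that the assignment of Lemma~\ref{lem:routes} puts on $R$, and sum over $R$. This gives $\langle\mu,\theta\rangle-\langle\nu,\psi\rangle-\Lambda Q^*\le\Psi$. Hence $\Phi\le\Lambda(Q^*-Q)\le0$.

\medskip
For (I2) we bound the change of $\Psi$. The hypothesis on $h$ in the next lemma is one-sided.

\begin{lemma}\label{lem:step}
Suppose that, after the first stage, each $x(R)$ is multiplied by $\exp(-\eta h(R)/c(R))$, where $h(R)\ge-c(R)$. Let $\bar h(R)=\min\{h(R),c(R)\}$. Then $\Psi$ decreases by at least
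\[
\eta\sum_R z(R)\bar h(R)-3\eta^2P .
\]
\end{lemma}
\begin{proof}
We have $\bar h\le h$ and $|\bar h|\le c$. Also $e^{-t}\le1-t+t^2$ for $|t|\le1$. Therefore
\[
\exp(-\eta h/c)\le\exp(-\eta\bar h/c)\le1-\eta\bar h/c+\eta^2 .
\]
Since $\mu(a_R)x(R)=\sigma(a_R)z(R)$, the decrease is at least
\[
\sum_R\sigma(a_R)\,z(R)\bigl(\eta\bar h(R)-\eta^2c(R)\bigr).
\]
Now $|\sigma-1|\le\eta$ gives $\sigma\bar h\ge\bar h-\eta c$ and $\sigma\le2$. The claim follows.
\end{proof}

\subparagraph*{Proof of (I2):}
The derivative of $\Phi$ with respect to $\theta(a)$ is $\mu(a)(1-\sigma(a))$. So the first stage does not decrease $\Phi$. The second stage has two cases.

Suppose that $P>(1+\eps)Q$. Increasing $\Lambda$ by $\eta$ is the case $h=c$ of Lemma~\ref{lem:step}. As $\eta\le\eps/12$, the potential grows by at least
\[
-\eta Q+\eta(1-3\eta)P\ge\eta(\eps-6\eta)Q\ge6\eta^2Q.
\]

Suppose instead that \repair\ returns $\varphi$ and $g$. Then $P\le2Q$. Let $R$ and $R'$ be routes with the same start and with radii $s$ and $s'$. By Lemma~\ref{lem:routes}, $\dist(b_R,b_{R'})\le6\max\{s,s'\}$. Hence~\eqref{eq:dualfeas} gives
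\begin{equation}\label{eq:used}
\varphi(b_R)-g(b_{R'})\le c(R)+c(R')\qquad\text{and}\qquad\varphi(b_R)\le g(b_R).
\end{equation}
The update is the case $h(R)=g(b_R)-r(a_R)$ of Lemma~\ref{lem:step}. The definition of $r$ gives $h(R)\ge-c(R)$, as required.

Choose $R'$ in~\eqref{eq:used} to attain the minimum in $r(a_R)$. We get $\varphi(b_R)-r(a_R)\le c(R)$ and $\varphi(b_R)-r(a_R)\le h(R)$. Thus $\bar h(R)\ge\varphi(b_R)-r(a_R)$, and summing gives
\[
\sum_R z(R)\bar h(R)\ge\langle\nu',\varphi\rangle-\langle\mu,r\rangle .
\]
By Lemma~\ref{lem:step} and~\eqref{eq:dualval}, the potential grows by at least
\[
\eta\langle\mu,r\rangle-\eta\langle\nu,g\rangle
+\eta\bigl(\langle\nu',\varphi\rangle-\langle\mu,r\rangle\bigr)-6\eta^2Q
\ \ge\ \eta X-6\eta^2Q=6\eta^2Q .
\]

\section{The repair procedure}\label{sec:repair}
We now prove Lemma~\ref{lem:repair}.

\subparagraph*{Relay network:}
For each scale $s=1,2,4,\ldots$ below $\Delta$, compute the cover of (T2). At the first scale that is at least $\Delta$, use the single cluster $V$, called the \emph{root}. For some $\kappa=\mathrm{poly}\log n$, a cluster of scale $s$ has diameter at most $\kappa s$, and each vertex lies in at most $\kappa$ clusters over all scales.

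The undirected network $H$ has a node for every $b\in B$ and for every cluster that meets $B$. If $b$ lies in a cluster of scale $s$, the two nodes are joined by an edge $e$ with cost $c_e=s^p$ and capacity $u_e=\nu(b)+\nu'(b)$. All capacities lie in $[1,2M]$, and every node is within two edges of the root. Let $n_H$ be the number of nodes.

Put $C=2\cdot12^p$ and $X'=CX$. For a flow $f$ in $H$, let $\partial f$ be its vector of net outflows, and define
\[
\|f\|=\max\Bigl\{\max_e\frac{|f_e|}{u_e},\ \frac1{X'}\sum_e c_e|f_e|\Bigr\}.
\]
A \emph{$\lambda$-certificate} for a demand $q$ consists of a potential $\pi$, numbers $\ell_e\ge0$ and a number $w>0$ such that
\[
|\pi(v)-\pi(v')|\le wc_e+\ell_e\quad\text{for each edge }e=(v,v'),\qquad
\langle q,\pi\rangle\ge\lambda\Bigl(wX'+\sum_e u_e\ell_e\Bigr).
\]
We also require $|\pi|/w$ and $\ell/w$ to be at most $n^{\BigO(1)}$. The first condition implies that every flow $f$ satisfies
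\begin{equation}\label{eq:holder}
|\langle\partial f,\pi\rangle|\le\|f\|\Bigl(wX'+\sum_e u_e\ell_e\Bigr).
\end{equation}

We first obtain certificates from the primal algorithm (T4). The proof uses multiplicative weights in the manner of Garg and K\"onemann~\cite{gk}. A ladder of decreasing flow values keeps the number of iterations polylogarithmic.

\begin{lemma}\label{lem:partial}
Let $q$ sum to zero, with $n^{-\BigO(1)}\le\|q\|_1\le n^{\BigO(1)}$, and let $1\le\lambda\le n^{\BigO(1)}$. In $n^{1+o(1)}$ work and $n^{o(1)}$ depth, one can find either a $\lambda$-certificate for $q$, or a flow $f$ with
\[
\|f\|\le2\lambda\qquad\text{and}\qquad\|q-\partial f\|_1\le\|q\|_1/\log n .
\]
\end{lemma}
\begin{proof}
Let $F=\|q\|_1/2$ and $\xi=1/(20\log n)$. Give each edge of $H$ the capacity $2\lambda u_e$. Join a new source to each node $v$ with $q(v)>0$, and a new sink to each node $v$ with $q(v)<0$, by a \emph{terminal edge} of capacity $|q(v)|+\xi F/n_H$.

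Every edge is a \emph{resource}, and the \emph{load} of a flow on it is the absolute flow divided by the capacity. There is one more resource, numbered $0$, with load $\sum_{e\in H}c_e|f_e|/(2\lambda X')$. Let $N'$ be the number of resources, and let $\Gamma=\xi^{-2}\ln N'$.

\emph{The procedure.} We accept a sequence of source-sink flows, each with all loads at most $1$. Let $S$ be their total value and $L_i$ the sum of their loads on resource $i$. Put $y_i=e^{\xi L_i}$ and $Y=\sum_i y_i$. We stop as soon as $S\ge\Gamma F$.

The procedure runs in epochs. An epoch records $Y_0=Y$ when it starts, and ends as soon as $Y>(1+\xi)Y_0$. During the epoch let $\hat y_i=y_i+\xi Y_0/N'$, so that $\sum_i\hat y_i\le(1+2\xi)Y_0$. Define the length of a flow as the sum of its loads weighted by $\hat y$. This is induced by positive edge lengths. They have polynomially bounded ratios and do not decrease during the epoch.

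Let $F_k=F/2^k$, and choose $k^*=\BigO(\log n)$ so that $F_{k^*}$ is at most the smallest capacity. Set
\[
\zeta=\frac{\xi}{6(k^*+1)},\qquad
\tau_{k^*+1}=\frac{(1+2\xi)Y_0}{F},\qquad
\tau_k=\frac{1+\zeta}{1-\zeta}\,\tau_{k+1}.
\]
Then $\tau_k\le(1+4\xi)Y_0/F$ for all $k\ge0$.

An epoch begins at level $k=0$. At level $k$, call (T4) with target $F_k$ and the current lengths. Accept the answer if its value is at least $(1-\zeta)F_k$ and its length is at most $\tau_k$ times its value. If an accepted flow has load greater than $1$ on resource $0$, first scale it down to make that load $1$. After an acceptance we stay at level $k$. After a rejection we go to level $k+1$, or stop if $k=k^*$. By (T4), a rejection at level $k$ shows that
\begin{equation}\label{eq:reject}
\text{no flow of value $F_k$ within the capacities has length at most $\tau_{k+1}F_k$.}
\end{equation}

\emph{The loads.} Accepting a flow of value $F'$ increases $Y$ by at most $\xi(1+\xi)$ times its length. This is at most $\xi(1+6\xi)YF'/F$. Therefore
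\begin{equation}\label{eq:load}
L_i\le\frac{\ln Y}{\xi}\le\xi\Gamma+(1+6\xi)\frac SF\le2\Gamma,
\end{equation}
where the last step uses $S\le(\Gamma+1)F$.

\emph{The number of calls.} By~\eqref{eq:load}, there are $\BigO(\Gamma)$ epochs, and at most $2\Gamma$ accepted flows are scaled down. We claim that fewer than $8\Gamma$ unscaled flows are accepted at any one level of an epoch. At level $0$, this follows from the bound on $S$.

Suppose the claim fails at a level $k\ge1$. The sum of these flows has value at least $2\Gamma F_{k-1}$. Scale it to value $F_{k-1}$. By~\eqref{eq:load}, it then respects the capacities. Lengths have not decreased since the rejection at level $k-1$, so at that moment its length was at most $\tau_kF_{k-1}$. This contradicts~\eqref{eq:reject}. In total there are $\BigO(\Gamma^2\log n)=\mathrm{poly}\log n$ calls.

\emph{If we stop with $S\ge\Gamma F$.} Then~\eqref{eq:load} gives $L_i\le(1+7\xi)S/F$. Divide the sum of all accepted flows by this bound. The result has all loads at most $1$ and value at least $(1-7\xi)F$. Its restriction $f$ to $H$ has $\|f\|\le2\lambda$.

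The source edges have total capacity at most $(1+\xi)F$, so their signed flows fall short of their capacities by at most $8\xi F$ in total. They therefore differ from the supplies by at most $9\xi F$ in total. The same holds at the sink. Hence $\|q-\partial f\|_1\le18\xi F\le\|q\|_1/\log n$.

\emph{If we stop with a rejection at level $k^*$.} A single path can carry $F_{k^*}$ units. By~\eqref{eq:reject}, every source-sink path has length greater than $\sum_i\hat y_i/F$. An edge $e$ of $H$ has length $wc_e+\ell_e$, where
\[
w=\frac{\hat y_0}{2\lambda X'},\qquad \ell_e=\frac{\hat y_e}{2\lambda u_e}.
\]
Any flow in $H$ that routes $q$, with no regard to capacities, extends to a source-sink flow of value $F$. The extension has length at least $\sum_i\hat y_i$, of which each terminal edge $i$ contributes at most $\hat y_i$. So the flow in $H$ has length at least
\[
\hat y_0+\sum_{e\in H}\hat y_e=2\lambda\Bigl(wX'+\sum_e u_e\ell_e\Bigr).
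\]
Now (T3) gives the potential of a $\lambda$-certificate. Shift it so that it vanishes at the root. The bounds on $|\pi|/w$ and $\ell/w$ hold because the $\hat y_i$ have polynomially bounded ratios.
\end{proof}

\begin{lemma}\label{lem:full}
In $n^{1+o(1)}$ work and $n^{o(1)}$ depth, one can find either a $1$-certificate for $\nu'-\nu$, or a flow $f$ with $\partial f=\nu'-\nu$ and $\|f\|\le\alpha_0=2^{\BigO(\log n/\log\log n)}$.
\end{lemma}
\begin{proof}
Let $q_0=\nu'-\nu$. For $i=0,1,\ldots$, apply Lemma~\ref{lem:partial} to $q_i$ with $\lambda=3^i$. If it returns a flow $f_i$, set $q_{i+1}=q_i-\partial f_i$.

Before round $i$, the sum of the flows has norm at most $\sum_{j<i}2\cdot3^j=3^i-1$. By~\eqref{eq:holder}, a $3^i$-certificate for $q_i$ is therefore a $1$-certificate for $q_0$.

If no certificate appears, stop as soon as $\|q_i\|_1\le\min\{1,\,X'/(2\max_e c_e)\}$. This takes $\BigO(\log n/\log\log n)$ rounds. Route the remaining demand through the root, using at most two edges from each node. This last flow has norm at most $1$.
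\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Apply Lemma~\ref{lem:full}. There are two outcomes.

\emph{A certificate.} Let $\ell(b)$ be the sum of $\ell_e$ over the edges at $b$, and put
\[
\varphi(b)=\frac{\pi(b)-\ell(b)}{Cw},\qquad g(b)=\frac{\pi(b)+\ell(b)}{Cw}.
\]
Inequality~\eqref{eq:dualfeas} is clear when $b=b'$. Distinct points $b,b'$ share a cluster of some scale $s\le2\dist(b,b')$. The two edges to this cluster give $\pi(b)-\pi(b')\le2ws^p+\ell(b)+\ell(b')$. Hence $\varphi(b)-g(b')\le2s^p/C\le(\dist(b,b')/6)^p$. Finally,
\[
\langle\nu',\varphi\rangle-\langle\nu,g\rangle
=\frac{\langle\nu'-\nu,\pi\rangle-\sum_e u_e\ell_e}{Cw}\ge\frac{X'}{C}=X .
\]

\emph{A flow.} At each cluster node, couple the incoming flow with the outgoing flow. This gives a non-negative matrix $D$ on $B\times B$ with $\BigO(\kappa n)$ entries. Its row sums minus its column sums equal $\nu'-\nu$. Its row sums are at most $K(\nu+\nu')$, where $K=\kappa\alpha_0$. Moreover,
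\[
\sum_{b,b'}D(b,b')\dist(b,b')^p\le\kappa^p\alpha_0X'.
\]

The matrix $D$ may ask a point to send more mass than it holds, so we execute it in installments. This is a discrete form of the interpolation that compares Wasserstein distances with flow energies~\cite{bb,peyre}. Let $\rho_t=(1-t)\nu'+t\nu$, and note that $\rho_t\ge\min\{t,1-t\}(\nu+\nu')$. If $h\le\min\{t,1-t\}/K$, we can move the mass $hD$ and leave the rest of $\rho_t$ in place. This is a plan from $\rho_t$ to $\rho_{t+h}$ of cost at most $\kappa^p\alpha_0X'$.

Let $t_0=\min\{1/2,\,X/(M\Delta^p)\}$. Then $\BigO(K\log n)$ installments lead from $\rho_{t_0}$ to $\rho_{1-t_0}$. To pass from $\rho_0$ to $\rho_{t_0}$, and from $\rho_{1-t_0}$ to $\rho_1$, couple $t_0\nu'$ with $t_0\nu$ arbitrarily. Each of these two steps costs at most $X$.

Glue all these plans by Lemma~\ref{lem:glue}. The result has $n^{1+o(1)}$ entries and cost at most $\BigO(K\log n)^p\,\kappa^p\alpha_0CX=n^{o(1)}X$.
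\end{proof}

\section{Matching point sets}\label{sec:applications}
Let $A$ and $B$ be sets of $n$ points in a metric space, each point with unit mass.

\begin{theorem}\label{thm:points}
Fix $p\ge1$ and let $1/\mathrm{poly}\log n\le\eps\le1$. With high probability, a perfect matching of weight at most $(1+\eps)W_p$ can be computed in $n^{o(1)}$ depth, with
\begin{enumerate}
\item[(a)] $n^{1+o(1)}$ work if the points lie in $\reals^d$ and $d$ is fixed;
\item[(b)] $n^{2+o(1)}$ work in any metric, given the distances between $A$ and $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), merge coincident points. A well-separated pair decomposition gives a $(1+\eps)$-spanner with $\BigO(n/\eps^d)$ edges, in $\BigOT(n)$ work and polylogarithmic depth~\cite{ck}. Apply Theorem~\ref{thm:main} to the spanner and rescale $\eps$.

For (b), apply Theorem~\ref{thm:main} to the complete bipartite graph on $A$ and $B$. By the triangle inequality, its shortest-path distances between $A$ and $B$ are the given ones.
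\end{proof}

\subparagraph*{Streaming:}
The next result uses only the boosting method, and none of (T1)--(T4). We bound only the space and the number of passes.

\begin{theorem}\label{thm:stream}
Fix $p\ge1$ and let $1/n\le\eps\le1$. Suppose that the distances between $A$ and $B$ lie in $[1,n^{\BigO(1)}]$ and arrive as a stream in any order. A perfect matching of weight at most $(1+\eps)W_p$ can be computed deterministically with $\BigOT(n)$ words of space and $(\log n/\eps)^{\BigO(p)}$ passes.
\end{theorem}
\begin{proof}
In the first pass, build the usual greedy spanner. Within each length class $[2^i,2^{i+1})$, keep an edge unless its ends are already joined by at most $2\log n$ kept edges of that class. Each class then has logarithmic girth and $\BigO(n)$ edges. The spanner distance $\dist'$ satisfies $\dist'\ge\dist$ on all pairs, and $\dist'\le\kappa\dist$ on $A\times B$, where $\kappa=\BigO(\log n)$.

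Run the phases of Section~\ref{sec:algorithm} with one route of price $\dist(a,b)^p$ for each pair $(a,b)$. Invariant (I1) now holds with $Q^*=W_p^p$.

To implement \repair, solve the transport problem from $\nu'$ to $\nu$ exactly, with costs $(\dist'/2\kappa)^p$. The network simplex method does this in $\BigOT(n)$ space if it recomputes spanner distances as needed. If the optimum is below $X$, it gives a sparse plan of true cost at most $\alpha X$, where $\alpha=(2\kappa)^p$. Otherwise a basic optimal dual solution is polynomially bounded and satisfies~\eqref{eq:dualval}. It also satisfies~\eqref{eq:used}, because
\[
\dist'(b,b')\le2\kappa\max\{\dist(a,b),\dist(a,b')\}\qquad\text{for every }a\in A.
\]
The proof of (I2) uses nothing else about $\varphi$ and $g$.

Here $\Lambda_0=\BigO(\log n)$, so there are $(\log n/\eps)^{\BigO(p)}$ phases over all budgets. One pass suffices to compute any of $\sigma$, $r$, $\nu'$ and $P$. With bisection, a phase takes $\BigO(\log n)$ passes.

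To store the final assignment, insert its entries one at a time during one more pass. Whenever the support contains a cycle, shift mass around it, in a direction that does not increase the cost, until an entry vanishes. The support then remains a forest. Gluing and rounding take place in memory.
\end{proof}

\subparagraph*{Bottleneck matching:}
We close with the obstacle to letting $p$ grow.

\begin{proposition}\label{prop:barrier}
Suppose that the conclusion of Theorem~\ref{thm:main} holds with $\eps=1/4$, either for $p=\infty$ or for some $p=p(n)\ge\log_2n$. Then a perfect matching in a bipartite graph can be found, when one exists, in $m^{1+o(1)}$ work and $n^{o(1)}$ depth.
\end{proposition}
\begin{proof}
Treat each connected component separately. Give the edges length $1$, and let $\mu$ and $\nu$ be unit masses on the two sides. If a perfect matching exists, then $W_p\le n^{1/p}\le2$. The returned matching has weight at most $5/2$, so each of its pairs is at distance less than $3$. Distances between the two sides are odd, and hence every pair is an edge.
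\end{proof}

\end{document}
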